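\documentclass[reqno,11pt]{amsart}
\usepackage{newtxtext}
\usepackage{amssymb}

\makeatletter
\def\th@plain{\slshape}
\makeatother

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ppmatrix}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mean}{mean}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The binary partition function]{Protasov's conjecture holds for\\ Euler's binary partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

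\begin{abstract}
Let $b(k)$ count the ways of writing $k$ in base~$2$ with digits $0,\ldots,d-1$. For odd $d$, the two growth exponents of $b$ are given by the joint and the lower spectral radius of a pair $A_0,A_1$ of $0$--$1$ matrices of size $d-1$. Protasov conjectured that one of these radii is attained by $A_0$ and the other by $A_0A_1$, and this has been verified for $d\le41$. We prove it for every odd $d\ge43$, which settles the conjecture. We also show that, in this range, the parity of the binary digit sum of $d$ decides which product attains which radius, and that there are no other optimal products.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11P82; 15A60; 05A16}

\maketitle

\section{Introduction}\label{sec1}

Let $\Sigma$ be a finite set of real square matrices, and let $\Sigma^n$ be the set of its products of length $n$. The \newword{joint} and the \newword{lower spectral radius} of $\Sigma$ are
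\[
\tilde\rho(\Sigma)=\lim_{n\to\infty}\max_{C\in\Sigma^n}\norm{C}^{1/n},
\qquad
\check\rho(\Sigma)=\lim_{n\to\infty}\min_{C\in\Sigma^n}\norm{C}^{1/n};
\]
see~\cite{jungers09} for the general theory. The spectral radius of any $C\in\Sigma^n$ satisfies $\check\rho(\Sigma)\le\rho(C)^{1/n}\le\tilde\rho(\Sigma)$, and $C$ \newword{attains} one of the two radii if the corresponding inequality is an equality. Lagarias and Wang~\cite{lagariaswang95} conjectured that $\tilde\rho$ is always attained, but in general neither radius is~\cite{bouschmairesse02}. When attaining products exist, they are usually certified by a computation, one set $\Sigma$ at a time.

We are concerned with an infinite family of pairs, of unbounded dimension, that comes from number theory. For a fixed $d\ge2$, \newword{Euler's binary partition function} $b(k)$ is the number of expansions $k=\sum_{j\ge0}d_j2^j$ with all $d_j\in\set{0,\ldots,d-1}$. Its growth exponents are
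\[
\lambda_1=\liminf_{k\to\infty}\frac{\log b(k)}{\log k},\qquad
\lambda_2=\limsup_{k\to\infty}\frac{\log b(k)}{\log k}.
\]
Reznick~\cite{reznick90} showed that both equal $\log_2(d/2)$ when $d$ is even. For $d=2r+1$, let $\Sigma=\set{A_0,A_1}$ be the pair with rows and columns indexed by $-r<i,j\le r$ and entries
\begin{equation}\label{eqA}
(A_s)_{ij}=\begin{cases}1,&\text{if $\abs{2i-j-s}\le r$;}\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Up to reindexing and transposition, these are the matrices of Protasov~\cite{protasov00}, who proved that $\lambda_1=\log_2\check\rho(\Sigma)$ and $\lambda_2=\log_2\tilde\rho(\Sigma)$. He conjectured that, for every odd $d$,
\begin{equation}\label{eqconj}
\bigl\{\check\rho(\Sigma),\,\tilde\rho(\Sigma)\bigr\}=\bigl\{\rho(A_0),\,\rho(A_0A_1)^{1/2}\bigr\}.
\end{equation}
The case $d=3$, in which $b$ is Stern's sequence, is in~\cite{reznick90}, and the cases $5\le d\le13$ are in~\cite{protasov00}. Guglielmi and Protasov~\cite{guglielmiprotasov13} established~\eqref{eqconj} for all odd $d\le41$ by computer, using their invariant polytope algorithms. To our knowledge no infinite set of values of $d$ has been treated.

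For $d=3$ the matrices are $\ppmatrix{1}{1}{0}{1}$ and $\ppmatrix{1}{0}{1}{1}$, and our argument shares some features with the study of pairs in $\SL_2\Rbb$ by Panti and Sclosa~\cite{pantisclosa}. They call a pair coherently oriented when it preserves a suitable pair of boundary intervals. For such pairs they discard nonoptimal words by comparing them with modified ones, obtained by replacing a factor or by splicing in the mirror word, in which the two letters are exchanged. When the two traces agree, they find that the optimal product is a single matrix if the axes intersect, and the alternating product if the axes are ultraparallel. The same two products appear in~\eqref{eqconj}.

For larger $d$ there is no hyperbolic plane, and we cannot use their trace identities. We obtain an analogue of coherent orientation from total positivity, which gives an ordered line of vectors on which $A_0$ and $A_1$ contract. We then show that a word can always be improved by one of two replacements, the first of which splices in a mirror word. The gain is very small, and we measure it by Fourier analysis. The leading term is the problem of optimizing $\cos2\pi x$ along orbits of the doubling map, a special case of a theorem of Bousch~\cite{bousch00}. We cannot simply perturb that case, because the higher harmonics need not be small, relative to the first, when $d$ is large.

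Here are our results. Let $d\ge43$ be odd, let $\nu(d)$ be the number of ones in its binary expansion, and set
\begin{equation}\label{eqg}
g=\prod_{j\ge1}\frac{\sin(\pi d/2^j)}{d\,\sin(\pi/2^j)}.
\end{equation}
\begin{itemize}
\item[(I)] If $\nu(d)$ is odd, then $\tilde\rho(\Sigma)=\rho(A_0)$ and $\check\rho(\Sigma)=\rho(A_0A_1)^{1/2}$.
\item[(II)] If $\nu(d)$ is even, then $\tilde\rho(\Sigma)=\rho(A_0A_1)^{1/2}$ and $\check\rho(\Sigma)=\rho(A_0)$.
\item[(III)] A product that is not a power of $A_0$, $A_1$, $A_0A_1$, or $A_1A_0$ attains neither radius.
\item[(IV)] We have $4\abs{g}<\lambda_2-\lambda_1<4.6\abs{g}$.
\end{itemize}
Together with the cases $d\le41$, which we quote from~\cite{reznick90,protasov00,guglielmiprotasov13} and do not reprove, (I) and (II) give~\eqref{eqconj} for all odd $d\ge3$. In particular, $2^{\lambda_1}$ and $2^{\lambda_2}$ are always algebraic integers. By (IV), the gap between the exponents decays faster than any power of $d$; it is below $10^{-6}$ already for $d=43$.

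In~\S\ref{sec2} we construct the ordered line of vectors, and in~\S\ref{sec3} we use it to express the norm of a product as a sum of values of a periodic function. We estimate the main harmonics of this function in~\S\ref{sec4}, and the remainder in~\S\ref{sec5}. The two replacements are treated in Theorem~\ref{threplace}, and statements (I)--(IV) are proved in Theorems~\ref{thmain} and~\ref{thunique}. All numerical constants below come from evaluating elementary functions at finitely many stated points.

\section{Coherently ordered vectors}\label{sec2}

From now on $d=2r+1\ge43$. We set $\theta=0.55$, so that $(1+1/r)^2/2\le\theta$. A \newword{vector} is a nonzero finitely supported function $p:\Zbb\to\Rbb_{\ge0}$. Its \newword{mass} is $\abs{p}=\sum p(i)$, and $\mean(p)=\sum ip(i)/\abs{p}$. We write $u_j$ for the indicator of $\set{j}$. Both of our matrices are pieces of the operator
\[
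(Tp)(i)=\sum_{j:\,\abs{2i-j}\le r}p(j),
\]
whose normalized version is $\widehat Tp=Tp/\abs{Tp}$. The vector $Tu_j$ is the indicator of an interval symmetric about $j/2$, and its mass is
\[
h(j)=\frac{d+(-1)^{j+r}}{2}\in\set{r,r+1}.
\]

\begin{definition}
Let $[p,q]_{ij}=p(i)q(j)-p(j)q(i)$. We write $p\preceq q$, and say that $p,q$ are \newword{coherently ordered}, if $[p,q]_{ij}\ge0$ whenever $i<j$. For $p,q$ of mass~$1$, let $\dist(p,q)$ be the supremum of $\abs{\sum\varphi(i)(q(i)-p(i))}$ over all $\varphi:\Zbb\to\Rbb$ with $\abs{\varphi(i+1)-\varphi(i)}\le1$ for every $i$.
\end{definition}

These are the likelihood ratio order, familiar from the theory of total positivity~\cite{karlin68}, and the Kantorovich distance. For $p,q$ of mass~$1$ we have
\begin{equation}\label{eqwedge}
\sum_i\varphi(i)\bigl(q(i)-p(i)\bigr)=\sum_{i<j}\bigl(\varphi(j)-\varphi(i)\bigr)[p,q]_{ij}.
\end{equation}
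Hence $p\preceq q$ implies $\dist(p,q)=\mean(q)-\mean(p)$.

\begin{lemma}\label{lemcontract}
Let $p,q$ have mass~$1$.
\begin{enumerate}
\item If $p\preceq q$, then $\widehat Tp\preceq\widehat Tq$ and $\dist(\widehat Tp,\widehat Tq)\le\theta\dist(p,q)$.
\item If $p,q$ are supported in a common interval of length $\ell$, then $\dist(\widehat T^np,\widehat T^nq)\le\ell\theta^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $i<i'$ and $j<j'$. Both $2i-j$ and $2i'-j'$ lie between $2i-j'$ and $2i'-j$. So, if the entries $(i,j')$ and $(i',j)$ of $T$ equal~$1$, the entries $(i,j)$ and $(i',j')$ equal $1$ too. All $2\times2$ minors of $T$ are therefore nonnegative, and $Tp\preceq Tq$ by the Cauchy--Binet formula. Since $Tu_j$ has mass $h(j)$ and mean $j/2$,
\[
\abs{Tp}\,\abs{Tq}\bigl(\mean(Tq)-\mean(Tp)\bigr)=\sum_{i<j}\frac{j-i}{2}\,h(i)h(j)\,[p,q]_{ij}.
\]
By~\eqref{eqwedge} the right side is at most $(r+1)^2\dist(p,q)/2$, while $\abs{Tp},\abs{Tq}\ge r$.

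(2) For $i\le j$ we have $u_i\preceq u_j$, and (1) gives $\dist(\widehat T^nu_i,\widehat T^nu_j)\le(j-i)\theta^n$. Each of $\widehat T^np$ and $\widehat T^nq$ is a convex combination of the vectors $\widehat T^nu_j$, with $j$ in the given interval, and $\dist$ is convex in each argument.
\end{proof}

\begin{theorem}\label{thline}
There is a family $(q_x)_{x\in\Rbb}$ of vectors of mass~$1$ such that:
\begin{enumerate}
\item $q_x$ is supported in $[x-r,x+r]$, $q_{x+1}(i)=q_x(i-1)$, and $q_{-x}(i)=q_x(-i)$;
\item $\widehat Tq_{2x}=q_x$;
\item if $n\ge0$ and $\abs{x-x'}\le2^{-n}$, then $\dist(q_x,q_{x'})\le\theta^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose integers $k_n$ with $k_n-2^nx$ bounded. The vectors $u_{k_n}$ and $\widehat Tu_{k_{n+1}}$ are supported in a common interval of bounded length. By Lemma~\ref{lemcontract}(2), the sequence $\widehat T^nu_{k_n}$ converges, and its limit $q_x$ does not depend on the choices made. The vector $T^nu_k$ is supported within distance $r$ of $k/2^n$. It is shifted by one place when $k$ is increased by $2^n$, and is reflected when $k$ changes sign. This gives (1), and (2) follows from the definition.

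The relation $\preceq$ is closed under limits, so $x\le x'$ implies $q_x\preceq q_{x'}$. For $y\le y'\le y+1$ we get
\[
\dist(q_y,q_{y'})=\mean(q_{y'})-\mean(q_y)\le\mean(q_{y+1})-\mean(q_y)=1.
\]
For $x\le x'$ take $y=2^nx$, $y'=2^nx'$, and apply Lemma~\ref{lemcontract}(1) $n$ times to obtain~(3).
\end{proof}

\section{Words}\label{sec3}

The formula for $h$ and Theorem~\ref{thline}(2) give
\begin{equation}\label{eqgamma}
Tq_{2x}=\frac d2\bigl(1+\gamma(x)\bigr)q_x,\qquad
\gamma(x)=\frac{(-1)^r}{d}\sum_i(-1)^iq_{2x}(i).
\end{equation}
Let $f=\log(1+\gamma)$. By Theorem~\ref{thline}(1), $\gamma$ and $f$ are even and have period~$1$.

To a word $w=s_1\cdots s_n$ over $\set{0,1}$ we associate the product $A_w=A_{s_1}\cdots A_{s_n}$ and the integer $k_w=\sum s_i2^{n-i}$. As matrix norm we take the largest column sum.

\begin{lemma}\label{lemwords}
Let $w$ have length $n$.
\begin{enumerate}
\item For every real $t$ with $\abs{t-k_w}\le1$ we have
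\[
\log\norm{A_w}=n\log\frac d2+\sum_{j=1}^nf(t/2^j)+O(1),
\]
where the implied constant depends on $d$ only.
\item For $x=k_w/(2^n-1)$ we have $\log\rho(A_w)=n\log(d/2)+\sum_{j=0}^{n-1}f(2^jx)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\tau$ be the shift $u_j\mapsto u_{j+1}$. For $s\in\set{0,1}$, the operator $T\tau^s$ preserves the span of the $u_j$ with $-r<j\le r$, and acts on it as $A_s$. Since $\tau T=T\tau^2$, the $j$th column of $A_w$ is $T^nu_{k_w+j}$.

We compare it with $T^nq_t$. The vectors $u_{k_w+j}$ and $q_t$ are supported in a common interval of length $d+1$, so after $i$ applications of $\widehat T$ they are at distance at most $(d+1)\theta^i$. For $p$ of mass~$1$ we have $\abs{Tp}=\sum_l h(l)p(l)\ge r$, and consecutive values of $h$ differ by~$1$. Hence the ratio of the masses of $T^nu_{k_w+j}$ and $T^nq_t$, in either order, is at most $\prod_{i\ge0}\bigl(1+(d+1)\theta^i/r\bigr)$. Finally, \eqref{eqgamma} gives $\log\abs{T^nq_t}=n\log(d/2)+\sum_{j=1}^nf(t/2^j)$.

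(2) Apply (1) to the power $w^N$, with $t=2^{Nn}x$, and let $N\to\infty$.
\end{proof}

Passing to the mirror word replaces $x$ with $1-x$, and leaves the spectral radius unchanged. In particular,
\begin{equation}\label{eqtwo}
\rho(A_0)=\rho(A_1)=\frac d2\exp f(0),\qquad
\rho(A_0A_1)^{1/2}=\frac d2\exp f(1/3).
\end{equation}

\section{Harmonics}\label{sec4}

Write $e(\xi)=\exp(2\pi i\xi)$, and define
\[
m(\xi)=\frac1d\sum_{\abs{D}\le r}e(D\xi)=\frac{\sin\pi d\xi}{d\sin\pi\xi},\qquad
P_n(\xi)=\prod_{j=1}^nm(\xi/2^j),\qquad
G=\lim_{n\to\infty}P_n.
\]
The number $g$ in~\eqref{eqg} is $G(1)$, and is nonzero because $d$ is odd. Its $j$th factor has sign $(-1)^{\lfloor d/2^j\rfloor}$, and $\sum_{j\ge1}\lfloor d/2^j\rfloor=d-\nu(d)$. Therefore
\begin{equation}\label{eqsign}
g>0\quad\text{if and only if}\quad\text{$\nu(d)$ is odd.}
\end{equation}
Let $J$ be the unique integer with $1/3<d/2^J<2/3$; since $d\ge43$, we have $J\ge7$. The letter $k$ denotes an odd integer throughout \S\S\ref{sec4}--\ref{sec6}. We put
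\[
R_j(k)=\frac{m(k/2^j)}{m(1/2^j)},\qquad
a_k=\frac{G(k)}{g}=\prod_{j\ge1}R_j(k),\qquad
\Phi(x)=\sum_{0<k<2^{J-1}}a_k\cos2\pi kx.
\]
Thus $a_1=1$. We shall see in~\S\ref{sec5} that $f$ is very close to $2g\Phi$. Part (2) of the next lemma is a classical estimate, going back to Gelfond~\cite{gelfond68}.

\begin{lemma}\label{lemdom}
\begin{enumerate}
\item For all $j\ge1$ and all odd $k$ we have $\abs{R_j(k)}\le1$.
\item For all real $\alpha$ and $n\ge1$ we have $\prod_{l=0}^{n-1}\abs{\sin2^l\alpha}\le(\sqrt3/2)^{n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The number $d\,m(k/2^j)$ is a sum of $d$ consecutive powers of a primitive $2^j$th root of unity. After removing complete periods we are left with $d'$ distinct roots, where $d'$ is the remainder of $d$ modulo $2^j$. The modulus of their sum is the sum of their projections in some direction. It is thus at most the modulus of the sum of the $d'$ roots closest to that direction. These roots are adjacent, as are the ones that occur for $k=1$.

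(2) We have $\sin^2\beta\,\abs{\sin2\beta}\le(\sqrt3/2)^3$ for every $\beta$. Multiply these inequalities for $\beta=\alpha,2\alpha,\ldots,2^{n-2}\alpha$. The product of the left sides is at least the cube of the product in the statement.
\end{proof}

\begin{lemma}\label{lemthird}
We have $-0.132\le a_3\le0.023$.
\end{lemma}
\begin{proof}
We have $R_j(3)=\bigl(1+2\cos(2\pi d/2^j)\bigr)/c_j$, with $c_j=1+2\cos(2\pi/2^j)$. In particular $R_1(3)=R_2(3)=1$, while for $j\ge3$ the $c_j$ are positive and increasing. Call $j$ \newword{negative} if $R_j(3)<0$, and let $v=2\cos(\pi d/2^j)$. For $j\ge3$ the numerators of $R_j(3)$ and $R_{j+1}(3)$ are $v^2-1$ and $1+v$. So $j$ is negative precisely when $\abs{v}<1$; in that case $j+1$ is not negative, and
\[
\abs{R_j(3)R_{j+1}(3)}=\frac{(1-v)(1+v)^2}{c_jc_{j+1}}\le\frac{32}{27c_jc_{j+1}}.
\]
The last quantity is less than $0.173$ for $j\ge3$, and less than $0.132$ for $j\ge7$. The index $J$ is negative, so $\abs{a_3}\le0.132$ by Lemma~\ref{lemdom}(1). If $a_3>0$ there is a second negative index, and $a_3\le0.132\cdot0.173<0.023$.
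\end{proof}

\begin{lemma}\label{lemhigher}
We have $\sum_{5\le k<2^{J-1}}(2\log_2k+2)\abs{a_k}\le0.32$. Consequently $\sum_{5\le k<2^{J-1}}\abs{a_k}\le0.05$ and $\abs{\Phi}\le1.182$.
\end{lemma}
\begin{proof}
Let $n\in\set{J-1,J}$ and $0<k<2^{n-1}$, and put $\psi=\pi d/2^n$. Suppose that $\psi<\pi$. We bound $R_n(k),\ldots,R_{n+3}(k)$ with the help of Lemma~\ref{lemdom}(2), and the other factors of $a_k$ by Lemma~\ref{lemdom}(1). This gives
\[
\abs{a_k}\le\frac{0.65}{k^4}\,\frac{W(\pi k/2^n)}{V(\psi)},\qquad
V(\psi)=\prod_{l=0}^3\sin\frac{\psi}{2^l},\qquad
W(\beta)=\prod_{l=0}^3\frac{\beta/2^l}{\sin(\beta/2^l)}.
\]
On $(0,\pi)$ the function $W$ is increasing. The function $V$ is log-concave there, so its minimum on a subinterval is reached at an endpoint.

For $n=J$ we have $\psi\in[\pi/3,2\pi/3]$, whence $V(\psi)\ge0.0146$. As $W(\pi/2)\le1.81$, we get $\abs{a_k}\le81/k^4$ for all $0<k<2^{J-1}$.

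For one of the two choices of $n$ we have $\psi\in[7\pi/15,14\pi/15]$, whence $V(\psi)\ge0.0434$. As $n\ge6$ and $W(15\pi/64)\le1.13$, we get $\abs{a_k}\le17/k^4$ for $0<k\le15$.

Let $\omega(x)=(2\log_2x+2)/x^4$. We have $\omega(5)+\omega(7)+\cdots+\omega(15)<0.0163$, and by convexity $\sum_{k\ge17}\omega(k)\le\frac12\int_{16}^\infty\omega<0.00045$. The sum in the statement is thus less than $17\cdot0.0163+81\cdot0.00045<0.32$. The last two claims follow from $2\log_25+2>6.6$ and Lemma~\ref{lemthird}.
\end{proof}

\section{The remainder}\label{sec5}

Set $\kappa=2^{7-J}$. We shall use repeatedly that $\kappa\le1$, $J\kappa\le7$, and $d^{-5}<7.08\cdot10^{-9}\kappa^5$.

Let $Q_x(\xi)=\sum_lq_x(l)e(l\xi)$. In the sum defining $(Tp)(l)$ write $2l=j+D$, with $\abs{D}\le r$, and express the condition that $j+D$ is even by the factor $\bigl(1+e((j+D)/2)\bigr)/2$. Then~\eqref{eqgamma} becomes
\begin{equation}\label{eqrec}
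\bigl(1+\gamma(x)\bigr)Q_x(\xi)=m\Bigl(\frac\xi2\Bigr)Q_{2x}\Bigl(\frac\xi2\Bigr)+m\Bigl(\frac{\xi-1}2\Bigr)Q_{2x}\Bigl(\frac{\xi-1}2\Bigr),
\end{equation}
and $\gamma(x)=m(1/2)Q_{2x}(1/2)$. Both $m$ and $Q_x$ have period~$1$, and are bounded by~$1$ in modulus.

\begin{lemma}\label{lemQ}
The number $\delta=\sup\abs{\gamma}$ is at most $250d^{-5}$. For all $x$ and all $\abs{\xi}\le1/2$ we have
\[
\abs{Q_x(\xi)-G(\xi)e(x\xi)}\le5.3\cdot10^{-4}\kappa^2.
\]
\end{lemma}
\begin{proof}
By complex conjugation we may assume $\xi\ge0$. Let $\sigma$ be the supremum of $\abs{m(\eta)Q_x(\eta)}$ over $x\in\Rbb$ and $1/4\le\eta\le1/2$; note that $\delta\le\sigma$. By~\eqref{eqrec},
\begin{equation}\label{eqstep}
\abs{Q_x(\xi)-m(\xi/2)Q_{2x}(\xi/2)}\le\sigma+\delta\qquad(0\le\xi\le1/2).
\end{equation}
Let $1/4\le\eta\le1/2$, so that $\abs{m(\eta)}\le\sqrt2/43$ and $\abs{m(\eta/2)}<0.061$. Four applications of~\eqref{eqstep} give
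\[
\abs{m(\eta)Q_x(\eta)}\le\prod_{l=0}^4\abs{m(\eta/2^l)}+2\sigma\abs{m(\eta)}\bigl(1+3\cdot0.061\bigr).
\]
By Lemma~\ref{lemdom}(2), the product is at most $(9/16)\,d^{-5}\big/\prod_{l=0}^4\sin(\pi\eta/2^l)$. This is at most $2216d^{-5}$ in general, and at most $109d^{-5}$ for $\eta=1/2$. Hence $\sigma\le2216d^{-5}+0.079\sigma$, which gives $\sigma\le2410d^{-5}$. Taking $\eta=1/2$ we get $\delta\le109d^{-5}+2.4\sigma/43\le250d^{-5}$.

Since $q_y$ is supported in $[y-r,y+r]$, we have $\abs{Q_y(\eta)e(-y\eta)-1}\le2\pi r\abs{\eta}$ for all real $y,\eta$. Also, $\abs{G(\eta)-1}\le\sum_j\abs{m(\eta/2^j)-1}\le2\pi r\abs{\eta}$. Therefore $\abs{Q_y(\eta)-G(\eta)e(y\eta)}\le2\pi d\abs{\eta}$. We apply~\eqref{eqstep} $3J$ times, and then this inequality with $y=8^Jx$ and $\eta=\xi/8^J$. We obtain
\[
\abs{Q_x(\xi)-G(\xi)e(x\xi)}\le3J\cdot2660\,d^{-5}+\pi d\,8^{-J}
\le4\cdot10^{-4}\kappa^4+1.3\cdot10^{-4}\kappa^2.\qedhere
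\]
\end{proof}

The number $g$ is far smaller than the error in Lemma~\ref{lemQ}. We can nevertheless get an error that is small relative to $g$, because by Lemma~\ref{lemdom}(1) the first $J$ factors of $g$ can be taken out of every term.

\begin{theorem}\label{thF}
The function $F=f/(2g)$ has the following properties.
\begin{enumerate}
\item $\abs{F(x)-\Phi(x)}\le0.0032\kappa$ for every $x$.
\item If $j\ge J$ and $\abs{x-x'}\le2^{-j}$, then $\abs{F(x)-F(x')}\le2.6\,\theta^{j-J}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z(x)=\prod_{i=1}^{J-1}\bigl(1+\gamma(2^ix)\bigr)$. Starting from $\gamma(x)=m(1/2)Q_{2x}(1/2)$ and applying~\eqref{eqrec} $J-1$ times, we get
\begin{equation}\label{eqZ}
Z(x)\gamma(x)=\sum_{\abs{k}<2^{J-1}}P_J(k)\,Q_{2^Jx}(k/2^J).
\end{equation}
Let $\psi=\pi d/2^J\in(\pi/3,2\pi/3)$. For $l\ge1$ we have $m(2^{-J-l})\ge1-\psi^24^{-l}/6$, so that $G(2^{-J})\ge1-\psi^2/18>1/1.33$. Since $g=P_J(1)G(2^{-J})$, Lemma~\ref{lemdom}(1) yields, for $0<k<2^{J-1}$,
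\begin{equation}\label{eqP}
\abs{P_J(k)}\le1.33\abs{g}\,\abs{R_J(k)},\qquad
\abs{R_J(k)}\le\frac{2}{\sqrt3}\,\frac{\pi/2^J}{\sin(\pi k/2^J)}\le\frac{\pi}{\sqrt3\,k}.
\end{equation}

(1) The sum of $1/k$ over the odd $k$ with $3\le k<2^{J-1}$ is at most $\frac12(J-2)\log2$. Using $R_J(1)=1$ and~\eqref{eqP}, we find $\sum_{0<k<2^{J-1}}\abs{P_J(k)}\le0.84J\abs{g}$. If in~\eqref{eqZ} we replace $Q_{2^Jx}(k/2^J)$ with $G(k/2^J)e(kx)$, the right side turns into $2g\Phi(x)$. By Lemma~\ref{lemQ},
\[
\Bigl|\frac{Z\gamma}{2g}-\Phi\Bigr|\le0.84J\cdot5.3\cdot10^{-4}\kappa^2\le0.00312\kappa,
\]
and in particular $\abs{Z\gamma}\le1.19\cdot2\abs{g}$. Next, $f$ is obtained from $Z\gamma$ by multiplying by $J$ factors, each lying between $(1+\delta)^{-1}$ and $(1-\delta)^{-1}$. Their product differs from $1$ by at most $2J\delta\le2.5\cdot10^{-5}\kappa$, and (1) follows.

(2) The right side of~\eqref{eqZ} is $\sum_l\varphi(l)q_{2^Jx}(l)$, for the real function $\varphi(l)=\sum_{\abs{k}<2^{J-1}}P_J(k)e(kl/2^J)$. There are $2^{J-2}$ positive values of $k$, so~\eqref{eqP} gives
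\[
\abs{\varphi(l+1)-\varphi(l)}\le2\sum_{0<k<2^{J-1}}\abs{P_J(k)}\cdot2\sin\frac{\pi k}{2^J}
\le2\abs{g}\cdot\frac{1.33\pi}{\sqrt3}\le2\abs{g}\cdot2.42.
\]
By Theorem~\ref{thline}(3), the values of $Z\gamma$ at $x$ and $x'$ differ by at most $2\abs{g}\cdot2.42\,\theta^{j-J}$. The same theorem and~\eqref{eqgamma} give $\abs{\gamma(2^ix)-\gamma(2^ix')}\le(2/d)\theta^{j-i-1}$ for $1\le i<J$. Summing over $i$, we get $\abs{Z(x)-Z(x')}\le0.104\,\theta^{j-J}$. Now
\[
Z(x)\bigl(\gamma(x)-\gamma(x')\bigr)=(Z\gamma)(x)-(Z\gamma)(x')-\gamma(x')\bigl(Z(x)-Z(x')\bigr),
\]
and $\abs{\gamma}\le1.2\cdot2\abs{g}$. We conclude that
\[
\abs{F(x)-F(x')}\le(1-\delta)^{-J}(2.42+1.2\cdot0.104)\,\theta^{j-J}\le2.6\,\theta^{j-J}.\qedhere
\]
\end{proof}

\section{Replacements}\label{sec6}

Let $S_n(t)=\sum_{j=1}^nF(t/2^j)$; this is an even function of $t$. We think of $t=k_w+y$, with $0\le y<1$, as the word $w$ followed by the infinite tail of binary digits of~$y$. For a function $U$ on $\Rbb$ we define
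\begin{align*}
\Delta^+U(t)&=\tfrac12U(t-1)+\tfrac12U(t+1)-U(t), && t\in2\Zbb+1,\\
\Delta^-U(t)&=U(t)-\tfrac34U(t+\tfrac13)-\tfrac14U(t-1), && t\in2\Zbb+\tfrac13.
\end{align*}
In the first line the tail is $000\cdots$ and $w$ ends with~$1$; either neighbor of $t$ makes the constant tail longer. In the second line the tail is $0101\cdots$ and $w$ ends with~$0$. Here the alternating tail can be made longer in two ways: by replacing it with its mirror word, which gives $t+1/3$, or by subtracting $1$ from $k_w$. The weights are chosen so that both operators annihilate affine functions. This keeps the influence of the distant letters of $w$ small.

\begin{lemma}\label{lemPhi}
Let $n\ge1$ and $U(t)=\sum_{j=1}^n\Phi(t/2^j)$. Then $\Delta^+U(t)\ge0.18$ and $\Delta^-U(t)\ge0.18$, for all $t$ in the respective domains.
\end{lemma}
\begin{proof}
Fix one of the two operators and a point $t$. Let $\Delta_{k,j}$ be the value at $t$ of the operator applied to $\cos(2\pi kt/2^j)$, and let $\Psi_k=\sum_{j=1}^n\Delta_{k,j}$. We have to bound $\sum_ka_k\Psi_k$ from below. By Taylor's formula,
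\begin{equation}\label{eqtaylor}
\abs{\Delta_{k,j}}\le\min\set{2,\;ck^24^{-j}},
\end{equation}
with $c=2\pi^2$ for $\Delta^+$ and $c=2\pi^2/3$ for $\Delta^-$. For real $u\ge0$ with fractional part $z$ we have
\[
\sum_{j\ge1}\min\set{2,\,2\cdot4^{u-j}}=2(u-z)+\tfrac23\,4^z\le2u+\tfrac23.
\]
So the right sides of~\eqref{eqtaylor} add up to at most $\log_2(ck^2/2)+2/3$. For $k\ge5$, the first two of them equal~$2$.

Consider $\Delta^+$. We have $\Delta_{k,j}=-\cos(2\pi kt/2^j)\bigl(1-\cos(2\pi k/2^j)\bigr)$. As $k$ and $t$ are odd, $\Delta_{k,1}=2$ and $\Delta_{k,2}=0$. By~\eqref{eqtaylor} we get $\Psi_1\ge1.58$ and $\abs{\Psi_3}\le4.93$, while for $k\ge5$
\[
\abs{\Psi_k}\le\log_2(\pi^2k^2)+\tfrac23-2\le2\log_2k+2.
\]
By Lemmas~\ref{lemthird} and~\ref{lemhigher}, the sum $\sum_ka_k\Psi_k$ is at least $1.58-0.132\cdot4.93-0.32>0.18$.

Consider now $\Delta^-$, and write $t=2N+1/3$. With $\alpha=2\pi k/(3\cdot2^j)$ and $\beta=4\pi kN/2^j$, we have
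\[
\Delta_{k,j}=\cos\beta\,(\cos\alpha-\cos2\alpha)-\sin\beta\,\sin\alpha\,(1-\cos\alpha).
\]
If $3$ divides $k$, then $\Delta_{k,1}=-2$ and $\Delta_{k,2}=(-1)^N$; otherwise $\Delta_{k,1}=1$. In both cases $\abs{\Delta_{k,1}}+\abs{\Delta_{k,2}}\le3$, and for $k\ge5$ we get
\[
\abs{\Psi_k}\le\log_2(\pi^2k^2/3)+\tfrac23-1\le2\log_2k+2.
\]
By Lemma~\ref{lemhigher} it remains to show that $\Psi_1+a_3\Psi_3\ge0.5$. For $n=1$ this reads $1-2a_3\ge0.5$, which is true. Let $n\ge2$, and note that $\Delta_{1,2}=(-1)^N(\sqrt3-1)/2$.
\begin{itemize}
\item Suppose that $N$ is even. By~\eqref{eqtaylor}, the terms with $j\ge3$ contribute at most $0.138k^2$ to $\abs{\Psi_k}$. Hence $\Psi_1\ge1.22$ and $\abs{\Psi_3}\le2.25$, and the claim follows from $\abs{a_3}\le0.132$.
\item Suppose that $N$ is odd. For $j=3$ we have $\cos\beta=0$, so $\abs{\Delta_{1,3}}\le0.009$ and $\abs{\Delta_{3,3}}\le0.208$. The terms with $j\ge4$ contribute at most $0.0343k^2$. Hence $\Psi_1\ge0.59$ and $-3.52\le\Psi_3<0$. Since $a_3\le0.023$, we obtain $\Psi_1+a_3\Psi_3\ge0.59-0.081>0.5$.\qedhere
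\end{itemize}
\end{proof}

\begin{theorem}\label{threplace}
For every $n\ge1$ we have $\Delta^+S_n(t)\ge1/20$ and $\Delta^-S_n(t)\ge1/20$, for all $t$ in the respective domains.
\end{theorem}
\begin{proof}
In the terms of $S_n$ with $j\le J+8$ we replace $F$ with $\Phi$. By Lemma~\ref{lemPhi}, the resulting sum contributes at least $0.18$. By Theorem~\ref{thF}(1), the replacement costs at most $2\cdot0.0032\,\kappa(J+8)\le0.096$.

Each operator compares the value at $t$ with an average of values at distance at most $1$ from $t$. By Theorem~\ref{thF}(2), the terms with $j>J+8$ therefore contribute at most $2.6\,\theta^9/(1-\theta)<0.027$ in absolute value. Finally, $0.18-0.096-0.027>1/20$.
\end{proof}

\section{Statements (I)--(IV)}\label{sec7}

We treat the constant and the alternating words together. Let
\[
\Lambda^+=\Zbb,\qquad\Lambda^-=(\Zbb+\tfrac13)\cup(\Zbb-\tfrac13),
\]
and let $F^+=F(0)$ and $F^-=F(1/3)$ be the constant values of $F$ on these two sets.

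\begin{lemma}\label{lemdescent}
Fix a sign, and let $n\ge1$ and $t\in\Lambda^\pm$. There are points $t_0=t,t_1,\ldots,t_n$ of $\Lambda^\pm$ with $\abs{2t_{i+1}-t_i}\le1$ such that
\[
\pm\bigl(nF^\pm-S_n(t)\bigr)\ge\tfrac1{20}\,\#\set{i<n:2t_{i+1}\ne t_i}.
\]
\end{lemma}
\begin{proof}
Suppose that $t_i$ has been defined. If $t_i/2\in\Lambda^\pm$, let $t'=t_i$. Otherwise $t_i$ is an odd integer, if the sign is $+$, and one of $t_i,-t_i$ lies in $2\Zbb+1/3$, if the sign is $-$. As $S_{n-i}$ is even, Theorem~\ref{threplace} provides a point $t'$ with $\abs{t'-t_i}\le1$, $t'/2\in\Lambda^\pm$, and
\[
\pm\bigl(S_{n-i}(t')-S_{n-i}(t_i)\bigr)\ge1/20.
\]
In both cases we put $t_{i+1}=t'/2$, and we have $S_{n-i}(t')=F^\pm+S_{n-i-1}(t_{i+1})$, where $S_0=0$. Summing over $i$ gives the statement.
\end{proof}

\begin{theorem}\label{thmain}
Statements \textup{(I)}, \textup{(II)}, and \textup{(IV)} of~\S\ref{sec1} hold.
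\end{theorem}
\begin{proof}
Let $w$ have length $n$. We apply Lemma~\ref{lemwords}(1) and Lemma~\ref{lemdescent}, once with $t=k_w$ and once with $t=k_w+1/3$. This gives
\[
nF^--O(1)\le\frac{\log\norm{A_w}-n\log(d/2)}{2g}\le nF^++O(1),
\]
uniformly in $w$. By~\eqref{eqtwo}, both radii of $\Sigma$ therefore lie between $\rho(A_0)$ and $\rho(A_0A_1)^{1/2}$. These two numbers lie in turn in $[\check\rho(\Sigma),\tilde\rho(\Sigma)]$, so~\eqref{eqconj} holds.

We have $\Phi(0)-\Phi(1/3)=\frac32\sum a_k$, the sum being over the odd $k$ with $0<k<2^{J-1}$ that are prime to~$3$. By Lemma~\ref{lemhigher} and Theorem~\ref{thF}(1), we get $1.41<F^+-F^-<1.59$. Since
\[
\log\rho(A_0)-\log\rho(A_0A_1)^{1/2}=2g\,(F^+-F^-),
\]
statements (I) and (II) follow from~\eqref{eqsign}. Moreover $\lambda_2-\lambda_1=2\abs{g}(F^+-F^-)/\log2$, which gives~(IV).
\end{proof}

\begin{theorem}\label{thunique}
Let $w$ be a word of length $\ell$ which is not a power of $0$, $1$, $01$, or $10$. Then $\check\rho(\Sigma)<\rho(A_w)^{1/\ell}<\tilde\rho(\Sigma)$; that is, statement \textup{(III)} holds.
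\end{theorem}
\begin{proof}
Let $x=k_w/(2^\ell-1)$. Modulo~$1$, the orbit of $x$ under doubling is periodic and avoids $0$, $1/3$, $2/3$. So there is an $L\ge1$ such that every point $2^ix$, with $i\ge0$, is at distance greater than $2^{-L}$ from $\Lambda^+\cup\Lambda^-$.

Fix a sign, and let $n=N\ell$. Take $t=k_{w^N}$ if the sign is $+$, and $t=k_{w^N}+1/3$ if it is~$-$. Let $t_0,\ldots,t_n$ be as in Lemma~\ref{lemdescent}. We have $\abs{t_0-2^nx}\le1$, and by induction $\abs{t_i-2^{n-i}x}\le1$ for all~$i$. If the equality $2t_{i+1}=t_i$ held for $L$ consecutive indices starting from $i$, then $2^{n-i-L}x$ would be within $2^{-L}$ of $t_{i+L}\in\Lambda^\pm$, which is excluded. Hence
\[
\pm\bigl(nF^\pm-S_n(t)\bigr)\ge\lfloor n/L\rfloor/20.
\]
Letting $N\to\infty$ and using Lemma~\ref{lemwords}(1), we obtain
\[
F^-<\frac{\log\rho(A_w)^{1/\ell}-\log(d/2)}{2g}<F^+.
\]
By~\eqref{eqtwo} and Theorem~\ref{thmain}, this is our claim.
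\end{proof}

\end{document}
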